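\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}[example]{Remark}
\newtheorem{assumption}[example]{Assumption}
\newtheorem{definition}[example]{Definition}
\theoremstyle{plain}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{lemma}[example]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\vr}{{\vec{r}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coh}{\mathfrak{Coh}}
\DeclareMathOperator{\bker}{\mathbf{ker}}
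\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Weights on root stacks]{Weights on root stacks and equivariant $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Dhillon and Kobyzev. Their formula for the $G$-theory of a root stack is obtained by removing the weights of a sheaf one at a time. Their identification of a tame quotient stack with a root stack is obtained from a single determinant.
\end{abstract}

\maketitle

\section{Introduction}

When a finite group $G$ acts on a regular scheme $X$, the equivariant $K$-theory $K_G(X)$ should be assembled from the quotient $Y=X/G$ and the ramification of $X\to Y$. For curves this was carried out by Ellingsrud and L{\o}nsted \cite{EL}. In higher dimension there are the decomposition theorems of Vistoli and Vezzosi \cite{V,VV}, and those of Hagihara and Nizio{\l} \cite{H,Ni} in logarithmic geometry.

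Dhillon and Kobyzev \cite{DK} approached the question through root stacks, and proved two main theorems. The first \cite[Theorem 3.32]{DK} concerns arbitrary sections $s_1,\dots,s_n$ of line bundles on a locally noetherian scheme $X$. It says that the stack of roots of orders $r_1,\dots,r_n$ satisfies
\[
G_q(X_{L,\vr})\cong G_q(X)\oplus\bigoplus_{\emptyset\ne T\subset\{1,\dots,n\}}G_q\Big(\bigcap_{l\in T}\dv(s_l)\Big)^{\oplus\prod_{l\in T}(r_l-1)}.
\]
The second \cite[Theorem 4.10]{DK} says that a tame quotient stack $[X/G]$, with $Y$ regular and with simple normal crossing ramification, is a root stack over $Y$. Together they compute $K_G(X)$. We reprove both, as Theorems \ref{t:G} and \ref{t:quot}, without using any result of \cite{DK}.

The proof of the first theorem in \cite{DK} passes from sheaves on the stack to parabolic sheaves by the Borne--Vistoli correspondence \cite{BV}, and from these to finite diagrams called extendable pairs. It then restricts the diagrams to the faces of a cube, constructs adjoints of the restrictions by hand, and localizes again inside the resulting functor categories. We keep the idea of splitting a localization sequence by an adjoint, but need none of these constructions. A sheaf on the root stack has finitely many weight components, and we take the first one that does not vanish. If its weight is $a$ and $a_i>0$, it is killed by the root of $s_i$, because that root lowers the weight. This one observation shows both that the component lives on the right subscheme and that the required adjoint is a tensor product.

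The functors that appear in this way are the pull-push functors of the semiorthogonal decompositions of Ishii--Ueda and Bergh--Lunts--Schn\"urer \cite{IU,BLS}; see also \cite{SST,BD,Z}. Those decompositions are for effective Cartier divisors. For arbitrary sections the functors need not be fully faithful on derived categories (Remark \ref{r:sod}). On the abelian level, the closest work besides \cite{DK} is that of Lerner and Oppermann \cite{LO}, who construct recollements for similar categories of diagrams, one divisor at a time. Removing one weight at a time is a device familiar from highest weight categories \cite{CPS}.

The second theorem is deduced in \cite{DK} from Abhyankar's lemma and a description of all the inertia groups; compare \cite[Remark 3.9]{BB}. For smooth varieties it also follows from the work of Geraschenko and Satriano \cite{GS}, who reduce to codimension one using purity of the branch locus, the local structure of Deligne--Mumford stacks and Zariski's main theorem. We follow them in looking only at codimension one. However, on a chart of the root stack the theorem just says that a certain determinant is a unit, so the reduction follows from Krull's principal ideal theorem. The determinant is classical: it combines the criterion of \cite[Theorem 1.3]{CHR} for Galois extensions of rings with the discriminant argument for flat covers \cite[VI.6]{AK}. Neither Abhyankar's lemma nor a purity theorem is invoked, and inertia in higher codimension is never examined.

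The paper is arranged as follows. Section \ref{s:local} contains the one categorical lemma that we need. The $G$-theory of a root stack is computed in section \ref{s:root}. Quotient stacks are treated in section \ref{s:quot}, where we also discuss normal crossings that are not simple. The formula for $K_G(X)$ is deduced in section \ref{s:equi}.

\section*{Notations and conventions}

\noindent
\begin{tabular}{cl}
$\coh\fX$ & coherent sheaves on a locally noetherian scheme or stack\\
$G_q(\fX)$ & Quillen's group $K_q(\coh\fX)$, for $q\ge0$\\
$\bker(P)$ & the Serre subcategory of objects killed by an exact functor $P$\\
$\dv(s)$ & the zero scheme of a section $s$, which need not be a divisor\\
$e_i$ & the $i$th standard basis vector of $\ZZ^n$\\
$\kappa(x)$ & the residue field of a point $x$\\
$I(x)$ & the inertia group: the stabilizer in $G$ of $\Spec\kappa(x)\to X$
\end{tabular}

\section{Split localization sequences}\label{s:local}

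We use the following theorem of Quillen \cite[\S5, Theorem 5]{Q}. All abelian categories are essentially small.

\begin{theorem}[Quillen]\label{t:quillen}
A Serre subcategory $\bS$ of an abelian category $\bA$ gives rise to an exact sequence
\[
\cdots\to K_q(\bS)\to K_q(\bA)\to K_q(\bA/\bS)\to\cdots\to K_0(\bA/\bS)\to0 .
\]
\end{theorem}

The next lemma is a standard consequence.

\begin{lemma}\label{l:split}
Let $P:\bA\to\bB$ be an exact functor of abelian categories. Suppose that it has an exact left adjoint $\Phi$ whose unit $1\to P\Phi$ is an isomorphism. Then $\Phi$ and the inclusion of $\bker(P)$ induce isomorphisms
\[
K_q(\bB)\oplus K_q(\bker(P))\cong K_q(\bA).
\]
\end{lemma}

\begin{proof}
By a triangle identity, $P$ sends the counit $\Phi PF\to F$ to an isomorphism. The kernel and cokernel of the counit therefore lie in $\bker(P)$, so it becomes invertible in $\bA/\bker(P)$. Thus $P$ and $\Phi$ induce inverse equivalences between $\bA/\bker(P)$ and $\bB$. The sequence of Theorem \ref{t:quillen} is then split by $\Phi$.
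\end{proof}

\section{Weights of coherent sheaves on root stacks}\label{s:root}

\subsection{The local description}\label{ss:chart}

Let $X$ be a locally noetherian scheme. Fix line bundles $L_1,\dots,L_n$ on $X$, sections $s_i\in H^0(X,L_i)$ and positive integers $r_i$. The $s_i$ may be zero divisors or zero, and the $r_i$ need not be invertible on $X$.

The \emph{root stack} $\pi:\fX=X_{L,\vr}\to X$ classifies line bundles $\sM_i$ with sections $t_i$, together with isomorphisms $\sM_i^{\otimes r_i}\cong L_i$ taking $t_i^{r_i}$ to $s_i$ (see \cite{C,BV}). We use the same letters for the universal objects, and write $\sM^a=\bigotimes_i\sM_i^{\otimes a_i}$ for $a\in\ZZ^n$.

Suppose for a moment that $X=\Spec R$ and that the $L_i$ are trivialized. The choices of generators $m_i$ of $\sM_i$ with $m_i^{r_i}=1$ form an fppf torsor over $\fX$ under $\mu=\prod_i\mu_{r_i}$. Once such generators are chosen, a root is just a tuple of functions $t_i$ with $t_i^{r_i}=s_i$. This gives the usual presentation
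\begin{equation}\label{e:chart}
\fX=[\Spec A/\mu],\qquad A=R[t_1,\dots,t_n]/(t_1^{r_1}-s_1,\dots,t_n^{r_n}-s_n).
\end{equation}
A coherent sheaf on $\fX$ is thus a finitely generated $A$-module graded by $\prod_i\ZZ/r_i$. We choose the sign of the grading so that
\[
\deg t_i=-e_i .
\]
Then $\sM^a$ is free on one generator of degree $a$, and $\pi_*$ takes the part of degree zero.

\subsection{The weight filtration}

We return to an arbitrary $X$. Give the set
\[
\Lambda=\{a\in\ZZ^n\mid 0\le a_i<r_i\text{ for all }i\}
\]
the lexicographic order $\prec$.

\begin{definition}
For $a\in\Lambda$, the \emph{component of weight $a$} of $F\in\coh\fX$ is
\[
F_a=\pi_*(F\otimes\sM^{-a}).
\]
We let $\bC_a\subset\coh\fX$ be the full subcategory of those $F$ with $F_b=0$ for all $b\prec a$ in $\Lambda$.
\end{definition}

In the chart \eqref{e:chart}, $F_a$ is the part of $F$ of degree $a$. Hence $F\mapsto F_a$ is an exact functor to $\coh X$, each $\bC_a$ is a Serre subcategory, and a sheaf whose components all vanish is zero.

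Put $T(a)=\{i\mid a_i>0\}$, and consider the scheme-theoretic intersections
\[
Z_a=\bigcap_{i\in T(a)}\dv(s_i)\subset X,\qquad \fZ_a=\bigcap_{i\in T(a)}\dv(t_i)\subset\fX .
\]
In particular $Z_0=X$. Regarding sheaves on $Z_a$ as sheaves on $X$, we define
\[
\Phi_a:\coh Z_a\to\coh\fX,\qquad \Phi_a(N)=\sM^a\otimes\sO_{\fZ_a}\otimes\pi^*N .
\]

\begin{proposition}\label{p:weight}
The functor $F\mapsto F_a$ maps $\bC_a$ to $\coh Z_a$. It has $\Phi_a$ as an exact left adjoint, and the unit $N\to\Phi_a(N)_a$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $F\in\bC_a$ and $i\in T(a)$. Then $a-e_i$ lies in $\Lambda$ and precedes $a$, so in every chart
\begin{equation}\label{e:key}
t_iF_a\subset F_{a-e_i}=0 .
\end{equation}
Hence $s_i=t_i^{r_i}$ kills $F_a$, and $F_a$ is a sheaf on $Z_a$.

Next let $N\in\coh Z_a$. In a chart, $A/(t_i:i\in T(a))$ is free over $R/(s_i:i\in T(a))$ on the monomials $t^c$, where $c\in\Lambda$ vanishes on $T(a)$. Therefore
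\[
\Phi_a(N)=\bigoplus_c N\,t^c,\qquad\text{with $N\,t^c$ in degree }a-c .
\]
This shows that $\Phi_a$ is exact and that the natural map $N\to\Phi_a(N)_a$ is an isomorphism. Every weight $b\in\Lambda$ occurring in the sum agrees with $a$ on $T(a)$. As $a$ vanishes elsewhere, $b\succeq a$. So $\Phi_a(N)\in\bC_a$.

Finally, by the adjunction between $\pi^*$ and $\pi_*$, a morphism $\Phi_a(N)\to F$ is the same as a morphism $N\to F_a$ whose image is killed by $t_i$ for all $i\in T(a)$. For $F\in\bC_a$ this condition always holds, by \eqref{e:key}. Thus $\Hom(\Phi_a(N),F)=\Hom(N,F_a)$.
\end{proof}

\subsection{The computation of $G$-theory}

\begin{theorem}\label{t:G}
Let $X$ be a locally noetherian scheme, let $(L_i,s_i)$ for $1\le i\le n$ be line bundles with sections, and let $r_1,\dots,r_n$ be positive integers. For every $q\ge0$ the functors $\Phi_a$ induce an isomorphism
\[
\bigoplus_{a\in\Lambda}G_q(Z_a)\xrightarrow{\ \sim\ }G_q(X_{L,\vr}).
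\]
In particular,
\[
G_q(X_{L,\vr})\cong G_q(X)\oplus\bigoplus_{\emptyset\ne T\subset\{1,\dots,n\}}G_q\Big(\bigcap_{l\in T}\dv(s_l)\Big)^{\oplus\prod_{l\in T}(r_l-1)}.
\]
\end{theorem}

\begin{proof}
The kernel of $F\mapsto F_a$ on $\bC_a$ is $\bC_{a'}$, where $a'$ is the successor of $a$; for the last element of $\Lambda$ we read $\bC_{a'}=0$. Proposition \ref{p:weight} and Lemma \ref{l:split} give
\[
G_q(Z_a)\oplus K_q(\bC_{a'})\cong K_q(\bC_a).
\]
Since $\bC_0=\coh\fX$, running through $\Lambda$ proves the first statement. The second follows because exactly $\prod_{l\in T}(r_l-1)$ elements $a\in\Lambda$ have $T(a)=T$.
\end{proof}

\begin{remark}\label{r:sod}
In this generality the $\Phi_a$ do not give a semiorthogonal decomposition. Let $X=\Spec k$ for a field $k$, and take $n=1$, $s_1=0$, $r_1=2$. Then $S=\Phi_1(k)$ is a simple $\ZZ/2$-graded module over $k[t]/(t^2)$, and its periodic free resolution gives $\operatorname{Ext}^2(S,S)=k$. So $\Phi_1$ is not fully faithful on derived categories.
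\end{remark}

\section{Tame quotients as root stacks}\label{s:quot}

\subsection{Inertia in codimension one}

The hypotheses are those of \cite[Assumption 4.4]{DK}.

\begin{assumption}\label{a:main}
The schemes $X$ and $Y$ are regular, separated and noetherian over a field $k$. A finite group $G$, of order invertible in $k$, acts generically freely on $X$. The action is admissible with quotient $\phi:X\to Y$, that is, $\phi$ is affine and invariant and $\sO_Y=(\phi_*\sO_X)^G$.
\end{assumption}

We first recall the construction of the morphism to the root stack. The components of $X$ are normalizations of components of $Y$ in finite Galois extensions, so $\phi$ is finite. Its degree over each generic point is $|G|$. If $x\in X$ has codimension one then, as $|G|$ is invertible, $|I(x)|$ is the ramification index of $\phi$ at $x$ \cite[Ch.~I, \S7]{Se}. It depends only on $\phi(x)$.

Let $E_1,\dots,E_n$ be the prime divisors of $Y$ over which this index exceeds one, and let $r_1,\dots,r_n$ be the indices. We call $E=\sum E_i$ the \emph{ramification divisor}, and write $\fY$ for the root stack of $Y$ with data $(\sO(E_i),1,r_i)$. If $D_i$ is the reduced preimage of $E_i$, then $\phi^*E_i=r_iD_i$. The pairs $(\sO(D_i),1)$ are therefore $G$-equivariant roots. They define a morphism $X\to\fY$, which descends to
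\[
\psi:[X/G]\to\fY .
\]

We need just one classical fact about inertia.

\begin{lemma}\label{l:faithful}
If $x\in X$ has codimension one, then $I(x)$ acts faithfully on the line $\fm_x/\fm_x^2$.
\end{lemma}

\begin{proof}
An element $g$ of the kernel acts trivially on every $\fm_x^j/\fm_x^{j+1}$, so it acts unipotently on every $\sO_{X,x}/\fm_x^j$. Its order is invertible, so it acts trivially on these rings, and hence on $\sO_{X,x}$. Generic freeness gives $g=1$.
\end{proof}

\begin{lemma}\label{l:det}
Let $p:W\to V$ be a finite locally free morphism of degree $|G|$ between noetherian schemes, and let $G$ act on $W$ over $V$. If $I(w)$ is trivial for all $w\in W$ of codimension at most one, then $p$ is a $G$-torsor.
\end{lemma}

\begin{proof}
We may assume that $V=\Spec A$ and $W=\Spec B$, and that $B$ has a basis $c_1,\dots,c_{|G|}$ over $A$. We must show that
\[
B\otimes_AB\to\prod_{g\in G}B,\qquad b\otimes c\mapsto(b\cdot g^*c)_g
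\]
is bijective, in other words that $\delta=\det(g^*c_j)_{g,j}$ is a unit in $B$.

If $I(w)$ is trivial, the homomorphisms $B\to\kappa(w)$ given by $c\mapsto(g^*c)(w)$ are pairwise distinct. By Dedekind's lemma they are linearly independent, so $\delta(w)\ne0$. Thus $\delta$ lies in no prime of height at most one, and it is a unit by Krull's principal ideal theorem.
\end{proof}

\subsection{The comparison theorem}

Recall that $E$ has \emph{simple normal crossings} if, at each point $y\in Y$, local equations of the $E_i$ through $y$ form part of a regular system of parameters.

We will use the fact that a finite morphism of regular schemes taking generic points to generic points is flat. Indeed, corresponding local rings have the same dimension by going-down. A local homomorphism from a regular ring to a Cohen--Macaulay ring of the same dimension, with zero-dimensional closed fibre, is flat \cite[Theorem 23.1]{M}.

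\begin{theorem}\label{t:quot}
Suppose that Assumption \ref{a:main} holds and that $E$ has simple normal crossings. Then $\psi:[X/G]\to\fY$ is an isomorphism.
\end{theorem}

\begin{proof}
The statement is local on $Y$, so let $Y=\Spec R$ and $E_i=\dv(f_i)$. By \eqref{e:chart},
\[
V=\Spec R[t_1,\dots,t_n]/(t_1^{r_1}-f_1,\dots,t_n^{r_n}-f_n)
\]
is a $\mu$-torsor over $\fY$, and now $\mu$ is \'etale. Put $W=X\times_\fY V$. This is the $\mu$-torsor over $X$ of generators $m_i$ of $\sO(D_i)$ with $m_i^{r_i}=f_i^{-1}$. The group $G$ acts on $W$ over $V$ through its action on the $\sO(D_i)$, and the base change of $\psi$ to $V$ is $[W/G]\to V$. It is therefore enough to check the hypotheses of Lemma \ref{l:det} for $p:W\to V$.

\emph{The schemes $W$ and $V$ are regular.} The first is \'etale over $X$. For the second, let $v\in V$ lie over $y\in Y$, and let $J=\{i\mid y\in E_i\}$. Complete $(f_i)_{i\in J}$ to a regular system of parameters at $y$ by elements $z_l$. On $V\times_Y\Spec\sO_{Y,y}$, the functions $(t_i)_{i\in J}$ and $z_l$ cut out the spectrum of
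\[
\kappa(y)[t_i:i\notin J]\big/\big(t_i^{r_i}-f_i(y):i\notin J\big),
\]
which is a product of fields. So they generate $\fm_v$. Their number is $\dim\sO_{Y,y}$, which equals $\dim\sO_{V,v}$ because $V\to Y$ is finite and flat.

\emph{The morphism $p$ is finite locally free of degree $|G|$.} Both $W$ and $V$ are finite over $Y$, and their generic points are the points over generic points of $Y$. Hence $p$ is finite, and it is flat by the fact recalled above. Over the generic points of $Y$ we have $\fY=Y$, so there $p$ is a base change of $\phi$ and has degree $|G|$.

\emph{Inertia is trivial in codimension at most one.} Let $w\in W$ have codimension at most one. So does its image $x\in X$, and $I(w)\subset I(x)$. If $x$ lies on no $D_i$, then $I(x)$ is trivial. If $x\in D_i$, the fibre of $\sO(D_i)$ at $x$ is dual to $\fm_x/\fm_x^2$. The group $I(w)$ acts trivially on this line, since over $\kappa(w)$ it fixes the generator $m_i$. By Lemma \ref{l:faithful} it is trivial.
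\end{proof}

\begin{remark}\label{r:nc}
The statement of \cite[Theorem 4.10]{DK} says ``normal crossing'', while the results used in its proof assume simple normal crossings. Suppose that $E$ has normal crossings only in the \'etale-local sense.

Assumption \ref{a:main} and the inertia groups are preserved by base change to an affine \'etale $Y'\to Y$. If $E$ becomes simple on $Y'$, Theorem \ref{t:quot} identifies $[X/G]\times_YY'$ with the root stack of $Y'$ along the branches of $E$. These identifications are canonical and compatible with further \'etale localization. So $[X/G]$ is the stack of roots taken branch by branch, as in \cite[Definition 4.12]{BV}, and the theorem covers this case too.

It is then necessary to use the branches, as observed in \cite[Remark 3.9]{BB}. If the crossings are not simple, some $E_i$ is singular at a point $y$. Since $f_i\in\fm_y^2$ and $r_i\ge2$, the chart $V$ is singular above $y$. So $\fY$ cannot be isomorphic to the regular stack $[X/G]$.
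\end{remark}

\section{Application to equivariant $K$-theory}\label{s:equi}

Write $K^\bullet_G(X)$ for the $K$-theory of equivariant vector bundles. We can now recover \cite[Theorem 5.1]{DK}.

\begin{theorem}\label{t:K}
Suppose that Assumption \ref{a:main} holds and that $E$ has simple normal crossings. Then
\[
K_G^\bullet(X)\cong K^\bullet(Y)\oplus\bigoplus_{\emptyset\ne T\subset\{1,\dots,n\}}G^\bullet\Big(\bigcap_{l\in T}E_l\Big)^{\oplus\prod_{l\in T}(r_l-1)}.
\]
The summand indexed by $a\in\Lambda$ is embedded by the functor sending $N$ to the restriction of $\phi^*N\otimes\sO(\sum_ia_iD_i)$ to $\bigcap_{i\in T(a)}D_i$.
\end{theorem}

\begin{proof}
As $X$ is regular, separated and noetherian, every coherent sheaf $F$ on it is a quotient of a vector bundle $P$ \cite[\S7.1]{Q}. If $F$ is equivariant, it is an equivariant quotient of $\bigoplus_gg^*P$. Repeating this with the kernels gives a resolution by equivariant vector bundles, which can be taken finite because $X$ is regular and quasi-compact. Quillen's resolution theorem \cite[\S4]{Q} says that in this situation vector bundles and coherent sheaves have the same $K$-theory. So $K_G^\bullet(X)\cong G^\bullet([X/G])$, and likewise $K^\bullet(Y)\cong G^\bullet(Y)$.

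Now apply Theorems \ref{t:quot} and \ref{t:G}. The description of the summands follows from $\psi^*(\sM_i,t_i)=(\sO(D_i),1)$.
\end{proof}

\begin{example}
Let $k$ contain a primitive $r$th root of unity, where $r\ge2$, and let $\mu_r$ act on $\mathbb{A}^1$ by scaling. Then $Y=\mathbb{A}^1$ and $E$ is the origin, so
\[
K^\bullet_{\mu_r}(\mathbb{A}^1)\cong K^\bullet(\mathbb{A}^1)\oplus K^\bullet(k)^{\oplus(r-1)}.
\]
The first summand is pulled back from $Y$. The others come from the skyscraper sheaves at the origin carrying the nontrivial characters of $\mu_r$.
\end{example}

\end{document}
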